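\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hh}{\mathbf h}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}

\title{Polynomial Patterns in the Primes\\ with a Restricted-Digit Parameter}
\author{Claude}
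\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_1,\dots,P_t$ be integer polynomials of degree at most $d$ whose pairwise differences have degree greater than $5d/8$. We prove the Hardy--Littlewood asymptotic for the tuple $m+P_1(n),\dots,m+P_t(n)$ for almost every $n$ with restricted digits, in every base and for every set of at least two digits, and we evaluate the total count. The parameter may also run over palindromes, or over the subset sums of a lacunary sequence with bounded ratios. These results follow from a Fourier criterion that does not mention digits: along a sum of boundedly many well-distributed additive bases, which may be very sparse, every polynomial pattern is controlled by a local Gowers norm.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hardy--Littlewood conjecture predicts how often a given tuple of integers can be translated into the primes. Much of what is known about it concerns averages over a family $m+P_1(n),\dots,m+P_t(n)$. Linear families were treated by Green, Tao and Ziegler \cite{GTAP,GT,GTZ}. Tao and Ziegler found polynomial progressions in the primes \cite{TZ1}, and counted them when all the differences $P_i-P_j$ have the maximal degree \cite{TZ2}. For the same class, Matthiesen, Ter\"av\"ainen and Wang \cite{MTW} proved the conjectured asymptotic for all but $O(N(\log N)^{-A})$ values $n\le N$. An exceptional set of that size could contain the whole of any polynomially sparse set of parameters.

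Here we let $n$ run over such sparse sets. The basic example is
\[
 \C_k:=\Big\{\sum_{j=0}^{k-1}a_jb^j:a_j\in\D\Big\},
 \qquad \D\subset\{0,\dots,b-1\},\quad |\D|\ge2 .
\]
Han, Rahimi and Yang \cite{HRY} used the circle method to count prime pairs and three-term progressions of primes with difference in $\C_k$. They assume a non-resonance condition and a hybrid $L^1$ bound for the Fourier transform of $\C_k$. In the three-term case this bound forces $|\D|>b^{5/6}$, by Parseval's identity, and for one missing digit they verify it when $b\ge95{,}313{,}426$. Their paper is our starting point.

The distribution of $\C_k$ in residue classes goes back to Erd\H os, Mauduit and S\'ark\"ozy \cite{EMS}. For digit restrictions on the primes themselves, see Maynard \cite{May} and Leng and Sawhney \cite{LS}. Closer to our problem, Cumberbatch \cite{Cum} showed that almost all even integers with restricted digits are sums of two primes, even when few digits are allowed. In sets of positive density, progressions with restricted-digit difference were studied by Burgin, Fragkos, Lacey, Mena and Reguera \cite{BFLMR}, and polynomial progressions along sets of subset sums by Bergelson and McCutcheon \cite{BM}. These last two results are qualitative recurrence theorems.

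Fix $t\ge2$, polynomials $P=(P_1,\dots,P_t)$ in $\Z[n]$ with non-constant pairwise differences, and signs $\eta_i\in\{\pm1\}$. Put
\[
 d:=\max_i\deg P_i,\qquad d_0:=\min_{i\ne j}\deg(P_i-P_j),\qquad
 \Delta:=\prod_{i<j}(P_i-P_j).
\]
The signs are included for the sake of Goldbach's problem, and otherwise may all be taken to be $1$. With $\Lambda_X:=\Lambda\mathbf 1_{[1,X)}$, the counting function and its archimedean weight are
\[
 T(n):=\sum_{m\in\Z}\prod_{i=1}^t\Lambda_X\big(\eta_i(m+P_i(n))\big),\qquad
 V(n):=\sum_{m\in\Z}\prod_{i=1}^t\mathbf 1_{[1,X)}\big(\eta_i(m+P_i(n))\big).
\]
Let $\rho_p(n)$ be the number of classes modulo $p$ occupied by $P_1(n),\dots,P_t(n)$, and let
\[
 \beta_p(n):=\Big(1-\frac{\rho_p(n)}p\Big)\Big(1-\frac1p\Big)^{-t},\qquad
 \fS(n):=\prod_p\beta_p(n).
\]
At the finitely many zeros of $\Delta$ we set $\fS(n):=0$. We call $n$ \emph{unobstructed} if $\rho_p(n)<p$ for every prime $p$. The parameter $n$ will have size $O(N)$, where the integers $N,X\ge2$ satisfy
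\begin{equation}\label{eq:range}
 N^d\le X,\qquad X^{5/8+\eps}\le N^{d_0}
\end{equation}
for a fixed $0<\eps<1/8$. This allows $X\asymp N^d$ whenever $d_0>5d/8$.

Our hypothesis on the parameter concerns a high moment of its Fourier transform. A \emph{measure} will always be a finitely supported probability measure on $\Z$. We write $e(\theta):=e^{2\pi i\theta}$ and $\widehat\nu(\theta):=\sum_y\nu(y)e(y\theta)$.

\begin{definition}[$(\sigma,M)$-admissibility]\label{def:adm}
Let $0<\sigma\le1$ and let $M\ge2$ be an integer. A measure $\nu$ on $[-N,N]$ is \emph{$(\sigma,M)$-admissible} if
\begin{equation}\label{eq:adm}
 \int_0^1|\widehat\nu(\theta)|^{2M}\,d\theta\le\frac{2^M}N,
 \qquad
 \nu(a+q\Z)\le M\min(q,N)^{-\sigma}\quad(a\in\Z,\ q\ge1).
\end{equation}
\end{definition}

The first condition is an $L^2$ form of the statement that the support of $\nu$ is an additive basis of order about $M$.

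\begin{theorem}[A Fourier criterion for prime patterns]\label{thm:criterion}
There are $R=R(P)$ and $c=c(P,\sigma,\eps)>0$ with the following property. Assume \eqref{eq:range}, and let $\nu$ be a convolution of $R$ measures that are $(\sigma,M)$-admissible, where $M\le(\log N)^c$. Then for every $A>0$,
\[
 \sum_n\nu(n)\,|T(n)-\fS(n)V(n)|\ll_{P,\sigma,\eps,A}X(\log X)^{-A}.
\]
\end{theorem}

The criterion applies to digit sets with no condition on the base or the dimension.

\begin{theorem}[Almost all restricted-digit parameters]\label{thm:digits}
Fix $b\ge2$, and let $\cS$ and $N$ be of one of the following kinds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N=b^k$ and $\cS=\{\sum_{j<k}a_jb^j:a_j\in\D_j\}$, where the sets $\D_j\subset\{0,\dots,b-1\}$ are nonempty and $|\D_j|\ge2$ for $0<j<k-1$.
\item $N=b^k$ and $\cS$ consists of the palindromes, $a_j=a_{k-1-j}$, in a set as in \textup{(a)} with $\D_j=\D_{k-1-j}$.
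\item $N=2g_k$ and $\cS$ is the set of subset sums of positive integers $g_1,\dots,g_k$ with $g_1\le b$ and $2\le g_{j+1}/g_j\le b$.
\end{enumerate}
If \eqref{eq:range} holds, then for every $A>0$,
\[
 \sum_{n\in\cS}|T(n)-\fS(n)V(n)|\ll_{P,b,\eps,A}|\cS|X(\log X)^{-A}.
\]
\end{theorem}

For $\cS=\C_k$ the singular series can be averaged explicitly. Write
\[
 g:=\gcd\{a-a':a,a'\in\D\},\qquad u_k:=\frac{b^k-1}{b-1},\qquad
 \beta_p:=\frac1p\sum_{n\bmod p}\beta_p(n).
\]

\begin{theorem}[The total count]\label{thm:total}
Assume \eqref{eq:range} with $N=b^k$. Then for every $A>0$,
\[
 \sum_{n\in\C_k}T(n)=\overline\fS_k\sum_{n\in\C_k}V(n)
 +O_{P,b,\eps,A}\big(|\C_k|X(\log X)^{-A}\big),
\]
where
\[
 \overline\fS_k:=\Big(\frac1{|\D|}\sum_{a\in\D}\prod_{p\mid bg}\beta_p(au_k)\Big)\prod_{p\nmid bg}\beta_p .
\]
For large $k$, one has $\overline\fS_k>0$ if and only if $\C_k$ contains an unobstructed integer.
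\end{theorem}

The factor $\overline\fS_k$ takes finitely many values. It is independent of $k$ if $0\in\D$, or if every prime factor of $g$ divides $b$, which is the non-resonance condition of \cite{HRY}. The cases $P=(0,n)$ and $P=(0,n,2n)$ with $X=N$ give the two main formulae of \cite{HRY} with no $L^1$ hypothesis. The main point, however, is that $P$ may be nonlinear. For example, for every $t$ and $d$ there are infinitely many prime configurations of each of the shapes
\[
 m,\ m+n^d,\ \dots,\ m+(t-1)n^d
 \qquad\text{and}\qquad m,\ m+n^2,\ m+n^3
\]
in which $n>0$ has only the decimal digits $0$ and $1$.

The main technical result concerns arbitrary bounded functions and has no restriction on $d_0/d$. The local Gowers norm $U^s_H$ is defined in Section~\ref{sec:box}.

\begin{theorem}[Gowers control along admissible sumsets]\label{thm:control}
There are integers $R=R(P)$, $s=s(P,\sigma)\ge2$ and $C=C(P,\sigma)$ with the following property. Let $\nu$ be a convolution of $R$ measures on $[-N,N]$ that are $(\sigma,M)$-admissible. Let $f_1,\dots,f_t$ be $1$-bounded functions on a cyclic group $\Z/Y\Z$. If $0<\delta\le1/2$, $N\ge\delta^{-M^C}$ and
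\[
 \E_{n\sim\nu}\Big|\E_x\prod_{i=1}^tf_i(x+P_i(n))\Big|\ge\delta,
\]
then $\|f_i\|_{U^s_H}\ge\delta^{M^C}$ for every $i$ and every integer $1\le H\le N^{d_0}$.
\end{theorem}

A sparse set is far from invariant under short shifts, so the usual van der Corput inequality is unavailable. We run Bergelson's PET induction \cite{Ber} by spending a few summands of $n$ at each step. This ends with box norms whose directions are sparse measures, dilated by polynomials in sparse random variables. These two kinds of sparseness are removed in different ways. A box norm is a positive linear functional of $|\widehat\nu|^2$ in each direction $\nu$. Jensen's inequality therefore replaces $\nu$ by a convolution power, and hence by an interval. (High powers of digital sums are a familiar device in binary problems; see \cite{Gal}.) The dilation factors admit no such positivity, and we remove them by concatenation, first reducing each to a product of differences and then absorbing one difference at a time.

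Concatenation is due to Tao and Ziegler \cite{TZ3} and was made quantitative by Peluse and Prendiville \cite{PP}. The version used here is that of Kuca \cite{Kuc} and Kravitz, Kuca and Leng \cite{KKL}. For digit sets we need $M\asymp\log\log N$, so Theorem~\ref{thm:control} loses more than any power of $\log N$. This is affordable because of the quasipolynomial uniformity of the primes, proved by Leng \cite{Len} using \cite{LSS}, and extended to short intervals by Ter\"av\"ainen \cite{Ter}. The exponent $5/8$ comes only from the latter theorem. Because of it, our results on primes do not cover $m,m+n,m+n^2$, although Theorem~\ref{thm:control} does.

Section~\ref{sec:prelim} collects preliminary estimates. Section~\ref{sec:control} proves Theorem~\ref{thm:control}, and Section~\ref{sec:primes} proves Theorems~\ref{thm:criterion} and~\ref{thm:total}. Section~\ref{sec:genuine} passes to unweighted counts. Section~\ref{sec:adm} verifies admissibility and so deduces Theorem~\ref{thm:digits} from Theorem~\ref{thm:criterion}. The appendix proves the basic concatenation inequality.

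\section{Preliminaries}\label{sec:prelim}

All random variables take finitely many values, and $\|\theta\|$ is the distance from $\theta$ to $\Z$.

\subsection{Box norms along measures}\label{sec:box}

Let $[L]$ be the uniform measure on $\{0,\dots,L-1\}$. If $y,y'$ are independent with law $\nu$, we write $a\cdot\nu$ for the law of $ay$ and $\nu^\circ$ for the law of $y'-y$. For a $1$-bounded function $f$ on $\Z/Y\Z$, put $\partial_hf(x):=f(x)\overline{f(x+h)}$ and $\partial_\hh:=\partial_{h_1}\cdots\partial_{h_s}$. Given measures $\nu_1,\dots,\nu_s$, which we call \emph{directions}, define
\[
 \B(f;\nu_1,\dots,\nu_s):=\E_x\E_{h_j\sim\nu_j^\circ}\partial_\hh f(x)
 =\E_x\E_{y_j^0,y_j^1\sim\nu_j}\prod_{\omega\in\{0,1\}^s}\mathsf c^{|\omega|}f\Big(x+\sum_jy_j^{\omega_j}\Big),
\]
where $\mathsf c$ is complex conjugation. For $s\ge1$ this lies in $[0,1]$ and is symmetric in the directions. We set $\|f\|_{U^s_H}^{2^s}:=\B(f;[H],\dots,[H])$, with $s$ directions.

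For a nonempty list of directions $\V$, the definition and Parseval's identity give
\begin{align}
 \B(f;\nu,\V)&=\E_{h\sim\nu^\circ}\B(\partial_hf;\V),\label{eq:rec}\\
 \B(f;\nu,\V)&=\sum_{\theta\in Y^{-1}\Z/\Z}\lambda(\theta)|\widehat\nu(\theta)|^2,
 \qquad\lambda(\theta):=\E_\hh\big|\E_x\partial_\hh f(x)e(x\theta)\big|^2.\label{eq:spec}
\end{align}
Here $\hh$ is drawn from the directions in $\V$. The weights $\lambda(\theta)$ are nonnegative, have sum at most $1$, and do not depend on $\nu$. Thus $\B$ is monotone in $|\widehat\nu|$, and the term $\theta=0$ shows that
\begin{equation}\label{eq:add}
 \B(f;\nu,\V)\ge\B(f;\V)^2 .
\end{equation}
Since the terms in \eqref{eq:rec} are nonnegative,
\begin{equation}\label{eq:dom}
 \nu_1^\circ\le K\nu_2^\circ\text{ pointwise}\quad\Longrightarrow\quad
 \B(f;\nu_1,\V)\le K\,\B(f;\nu_2,\V).
\end{equation}
In particular, a pointwise bound $\nu_1\le K\nu_2$ costs a factor $K^2$.

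We also use the box Cauchy--Schwarz inequality. If $y_1,\dots,y_s$ are independent, and $g_j(y)$ is $1$-bounded and does not depend on $y_j$, then $s$ applications of Cauchy--Schwarz give
\begin{equation}\label{eq:cs}
 \Big|\E_yF(y)\prod_{j=1}^sg_j(y)\Big|^{2^s}
 \le\E_{y^0,y^1}\prod_{\omega\in\{0,1\}^s}\mathsf c^{|\omega|}F(y_1^{\omega_1},\dots,y_s^{\omega_s}).
\end{equation}

\subsection{Changing a direction}

\begin{lemma}[Comparison of directions]\label{lem:change}
Let $f$ be $1$-bounded, let $\V$ be nonempty, let $a,a'\in\Z$, and let $H,K,L$ be positive integers. Abbreviate $\B(\nu):=\B(f;\nu,\V)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\nu$ is supported on $[-KL,KL]$ and $\sum_y\nu(y)^2\le K/L$, then $\B(a\cdot\nu)\le8K^2\B(a\cdot[L])$.
\item If $\nu$ is $(\sigma,M)$-admissible, then $\B(a\cdot\nu)^M\le2^{2M+3}\B(a\cdot[N])$.
\item $\B\big((a\cdot[L])*(a'\cdot[L])\big)^3\le3200\,\B((a-a')\cdot[L])$.
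\item If $H\le L$, then $\B([L])\le4\B([H])$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $j\ge1$ we have $[jL]=[L]*(L\cdot[j])$, so \eqref{eq:spec} gives
\begin{equation}\label{eq:shorten}
 \B(a\cdot[jL])\le\B(a\cdot[L]).
\end{equation}

(i) The measure $\nu^\circ$ is at most $K/L$ and is supported on $[-2KL,2KL]$. On that interval $[4KL]^\circ\ge1/(8KL)$. Apply \eqref{eq:dom} and \eqref{eq:shorten}.

(ii) Jensen's inequality in \eqref{eq:spec} gives $\B(a\cdot\nu)^M\le\B(a\cdot\nu^{*M})$. By Parseval and \eqref{eq:adm}, part (i) applies to $\nu^{*M}$ with $K=2^M$ and $L=N$.

(iii) Let $\delta^3>0$ be the left-hand side. In \eqref{eq:spec}, frequencies of total weight at least $\delta/2$ satisfy $|\widehat{[L]}(a\theta)\widehat{[L]}(a'\theta)|^2\ge\delta/2$. The geometric-sum bound shows that they have $\|a\theta\|,\|a'\theta\|\le1/(\delta L)$. Put $L':=\lceil\delta L/20\rceil$. At these frequencies $\|v(a-a')\theta\|\le1/10$ for all integers $0\le v<L'$, so $\B((a-a')\cdot[L'])\ge\delta/8$. Now use $[L']\le(20/\delta)[L]$ and \eqref{eq:dom}.

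(iv) With $j:=\lceil L/H\rceil$ we have $[L]\le2[jH]$ pointwise. Apply \eqref{eq:dom} and \eqref{eq:shorten}.
\end{proof}

\subsection{Uniformity of the primes}

Let $\Lambda_w(x):=\prod_{p\le w}\frac p{p-1}\mathbf 1_{p\nmid x}$. For a small absolute constant $c_0$, there is at most one pair $(\chi,\tilde\beta)$ in which $\chi$ is a primitive real character of conductor $q\le w$ and $\tilde\beta\ge1-c_0/\log w$ is a real zero of $L(\cdot,\chi)$. For $x\ge1$ put
\[
 \widetilde\Lambda_w(x):=\Lambda_w(x)\big(1-\chi(x)x^{\tilde\beta-1}\big)
\]
if this pair exists, and $\widetilde\Lambda_w:=\Lambda_w$ otherwise. Let $\|F\|_{U^s(\Z)}^{2^s}:=\sum_{x\in\Z,\,\hh\in\Z^s}\partial_\hh F(x)$, and for an interval $I$ let $\|F\|_{U^s(I)}:=\|F\mathbf 1_I\|_{U^s(\Z)}/\|\mathbf 1_I\|_{U^s(\Z)}$.

\begin{theorem}[{Ter\"av\"ainen \cite[Theorem 1.1]{Ter}}]\label{thm:ter}
For $s\ge2$ and $\eps>0$ there is $c>0$ such that, whenever $2\le Z^{5/8+\eps}\le L\le Z$ and $2\le w\le\exp((\log Z)^{1/10})$,
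\[
 \|\Lambda-\widetilde\Lambda_w\|_{U^s(Z,Z+L]}\ll_{s,\eps}w^{-2^{-s-2}}+\exp(-(\log Z)^c).
\]
\end{theorem}

From now on $w:=\exp((\frac12\log X)^{1/10})$. We fix an absolute constant $C_1$ such that $\Lambda$ and $\widetilde\Lambda_w$ take values in $[0,C_1\log X]$ on $[1,X)$.

\begin{lemma}[Local uniformity]\label{lem:local}
Let $s\ge2$, $H:=\lceil X^{5/8+\eps}\rceil$ and $Y\ge10X$. Regard
$f:=(\Lambda-\widetilde\Lambda_w)\mathbf 1_{[1,X)}/(C_1\log X)$
as a function on $\Z/Y\Z$. Then $\|f\|_{U^s_H}\ll_{s,\eps}\exp(-(\log X)^{c_1})$ for some $c_1=c_1(s,\eps)\in(0,1)$.
\end{lemma}

\begin{proof}
For $F$ on $\Z$ let $\Phi_F(x):=\E_{y_j^0,y_j^1\sim[H]}\prod_\omega\mathsf c^{|\omega|}F(x+\sum_jy_j^{\omega_j})$, which is nonnegative. For large $X$ there is no wraparound, so $\|f\|_{U^s_H}^{2^s}=Y^{-1}\sum_{x\in\Z}\Phi_f(x)$. Since $[H]^\circ\le1/H$, the argument for \eqref{eq:dom}, applied to one direction at a time, gives
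\begin{equation}\label{eq:localglobal}
 \sum_{x\in\Z}\Phi_F(x)\le H^{-s}\|F\|_{U^s(\Z)}^{2^s}.
\end{equation}
Divide $\Z$ into blocks $(Z,Z+H]$. On such a block $\Phi_f=\Phi_{f\mathbf 1_I}$, where $I:=(Z,Z+(s+1)H]$. The block therefore contributes $O(H\|f\|_{U^s(I)}^{2^s})$. Theorem~\ref{thm:ter} applies when $(s+1)H\le Z<X-(s+1)H$. Only $O(1)$ other blocks contribute, each at most $H$.
\end{proof}

\begin{remark}
If $X\ll N^{d_0}$, we may take $H\asymp X$ in Section~\ref{sec:primes} and apply \eqref{eq:localglobal} to $f$ itself. In that case Leng's bound for long intervals, in the form \cite[Proposition 4.6]{MTW}, can replace Theorem~\ref{thm:ter}.
\end{remark}

\subsection{Local factors and one-digit sums}

The polynomial $\Delta$ has $O_P(1)$ zeros modulo each prime. Hence
\begin{equation}\label{eq:beta}
 \beta_p(n)=1+O(p^{-1}),\qquad
 \beta_p(n)=1+O(p^{-2})\ \text{ if }p\nmid\Delta(n),\qquad
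 \beta_p=1+O(p^{-2}).
\end{equation}
If $a\ne a'$ belong to $\D\subset\{0,\dots,b-1\}$, then pairing these two digits and using $|\cos\pi x|\le1-4\|x\|^2$ gives
\begin{equation}\label{eq:digit}
 \big|\E_{v\in\D}\,e(v\theta)\big|\le\exp\big(-\tfrac8b\|(a-a')\theta\|^2\big).
\end{equation}

\section{Polynomial patterns along admissible sumsets}\label{sec:control}

\subsection{Reduction to an average of box norms}

\begin{lemma}[PET induction along a sumset]\label{lem:pet}
There are $r\ge0$, $\ell\ge1$ and nonzero polynomials $F_1,\dots,F_\ell\in\Z[h_1,\dots,h_r]$, depending only on $P$ and satisfying $d_0-1\le\deg F_i\le d-1$, with the following property. Let
\[
 n=n_0+W_1+\dots+W_r+y_1+\dots+y_\ell
\]
be a sum of independent integer random variables, with $y_i\sim\nu_i$. Put $h_j:=W_j'-W_j$, where the $W_j'$ are independent copies of the $W_j$. Then for all $1$-bounded $f_1,\dots,f_t$,
\[
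 \Big|\E_n\E_x\prod_{i=1}^tf_i(x+P_i(n))\Big|^{2^{r+\ell}}
 \le\E_\hh\,\B\big(f_1;F_1(\hh)\cdot\nu_1,\dots,F_\ell(\hh)\cdot\nu_\ell\big).
\]
\end{lemma}

\begin{proof}
At stage $j$ we have a family of at least two polynomials $Q_i\in\Z[n,h_1,\dots,h_j]$, of total degree at most $d$, and an average
\[
 \mathcal A_j:=\E\,\E_x\prod_if_{i,\hh}\big(x+Q_i(n,\hh)\big).
\]
The first expectation is over all the random variables, the $f_{i,\hh}$ are $1$-bounded, and $f_{1,\hh}=f_1$. Unless stated otherwise, degrees and leading terms refer to the variable $n$. We maintain the following property.
\begin{itemize}
\item[$(*)$] For $i\ne i'$, the difference $Q_i-Q_{i'}$ has some degree $e\ge1$, and its leading coefficient has degree at least $d_0-e$ in $\hh$.
\end{itemize}
Let $E$ be the largest degree of a difference. We also maintain a \emph{base} $Q_*$ in the family, with $\deg(Q_1-Q_*)=E$. At stage $0$ we take $Q_i=P_i$. A base exists because $Q_i-Q_{i'}=(Q_1-Q_{i'})-(Q_1-Q_i)$.

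\medskip\noindent\textbf{Step 1: One differencing.}
Suppose that $E\ge2$, and put $U_i:=Q_i-Q_*$ for $Q_i\ne Q_*$. Translate $x$ by $-Q_*$, so that the factor belonging to the base does not depend on $W_{j+1}$. Apply Cauchy--Schwarz to duplicate $W_{j+1}$. Writing $h:=h_{j+1}$, we obtain
\[
 |\mathcal A_j|^2\le\mathcal A_{j+1}:=
 \E\,\E_x\prod_if_{i,\hh}(x+U_i(n))\,\overline{f_{i,\hh}(x+U_i(n+h))}.
\]
If $\deg U_i=1$, then $U_i(n+h)-U_i(n)$ does not depend on $n$, and we merge the two factors into one function of $x+U_i(n)$. This does not affect $f_1$, since $\deg U_1=E$. The new family consists of all the $U_i(n)$, together with the $U_i(n+h)$ of degree at least $2$.

Property $(*)$ is inherited by pairs that are both shifted or both unshifted. For a mixed pair, write
\[
 U_i(n+h)-U_{i'}(n)=\big(U_i(n)-U_{i'}(n)\big)+\big(U_i(n+h)-U_i(n)\big).
\]
The first bracket is free of $h$, and is zero or satisfies $(*)$. If $U_i$ has leading term $\gamma n^e$ with $e\ge2$, then the second bracket has leading term $eh\gamma n^{e-1}$, so it also satisfies $(*)$. No monomial can cancel between the brackets, because the second is divisible by $h$. Thus $(*)$ holds for the new family.

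\medskip\noindent\textbf{Step 2: Termination.}
Let $\tau_e$ be the number of distinct leading terms of degree $e$ among the $U_i$. We choose the next base so that $(\tau_d,\dots,\tau_1)$ decreases lexicographically.

If all the $U_i$ have the same leading term, choose $U_1(n+h)$. All new differences then have degree at most $E-1$, and $U_1(n)-U_1(n+h)$ has degree exactly $E-1$.

Otherwise, let $e_0$ be the least degree of any $U_i$. Choose a $U_i(n)$ of degree $e_0$ whose leading term differs from that of $U_1$. Then $\deg(U_1-U_i)=E$. The new value of $\tau_e$ is unchanged for $e>e_0$, and $\tau_{e_0}$ drops by one.

Hence we reach $E=1$ after a number $r$ of steps that depends only on $P$.

\medskip\noindent\textbf{Step 3: The linear stage.}
Number the final family so that $Q_{i+1}-Q_1=F_i(\hh)n+G_i(\hh)$ for $1\le i\le\ell$. The bounds on $\deg F_i$ follow from $(*)$ and the bound on the total degree. Translate $x$ by $-Q_1-\sum_iF_i(\hh)y_i$. The first factor becomes $f_1(x-\sum_iF_i(\hh)y_i)$, and the factor belonging to $Q_{i+1}$ no longer depends on $y_i$. Inequality \eqref{eq:cs} and Jensen's inequality now give the lemma, since the sign of a direction does not affect $\B$.
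\end{proof}

\subsection{Concatenation}

A \emph{progression of rank $J$} is a measure $(a_1\cdot[L])*\dots*(a_J\cdot[L])$. In this subsection and the appendix, $A\succeq B$ means $A\ge cB^C$, where $c>0$ and $C\ge1$ depend only on the ranks and the lengths of the lists involved. By Jensen's inequality, such a relation survives averaging over further parameters.

\begin{lemma}[Joining one direction]\label{lem:join}
Let $z,z'$ be independent and identically distributed. Let $\pi(z)$ be a progression of rank $J$, and let $\V(z)$ be a list of $r\ge1$ measures. Then for $1$-bounded $f$,
\[
 \E_{z,z'}\B\big(f;\pi(z)*\pi(z'),\V(z),\V(z')\big)\succeq\E_z\B\big(f;\pi(z),\V(z)\big).
\]
\end{lemma}

This is the basic inequality of \cite{Kuc,KKL}. We prove it in the form needed here in Appendix~\ref{app:join}.

\begin{proposition}[Joining several directions]\label{prop:join}
Let $J$ be a power of $2$. Let $\pi_1(z),\dots,\pi_m(z)$ be progressions, called active, and let $\V(z)$ be a nonempty list of measures, called passive. There is a list $\mathcal W$, depending on independent copies $z_1,z_2,\dots$ of $z$, such that for $1$-bounded $f$,
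\[
 \E\,\B(f;\mathcal W)\succeq\E_z\B\big(f;\pi_1(z),\dots,\pi_m(z),\V(z)\big).
\]
Each entry of $\mathcal W$ is either $\pi_i(z_{\alpha_1})*\dots*\pi_i(z_{\alpha_J})$ with distinct $\alpha_1,\dots,\alpha_J$, or an entry of some $\V(z_\alpha)$. Every passive entry occurs. The pattern of indices in $\mathcal W$ depends only on $m$, $J$ and the length of $\V$.
\end{proposition}

\begin{proof}
First let $J=2$. We use induction on $m$, the case $m=0$ being trivial. Lemma~\ref{lem:join}, applied to $\pi_m$, produces the list
\[
 \pi_m(z)*\pi_m(z'),\quad(\pi_i(z))_{i<m},\quad(\pi_i(z'))_{i<m},\quad\V(z),\quad\V(z').
\]
Fix $z'$, and use \eqref{eq:rec} to absorb the directions $\pi_i(z')$, $i<m$, into $f$. Apply the induction hypothesis in $z$, with $(\pi_i(z))_{i<m}$ active and the remaining directions passive. Averaging restores the absorbed directions, which have not been duplicated. Now fix the copies of $z$ and apply the induction hypothesis in $z'$, with $(\pi_i(z'))_{i<m}$ active and everything else passive. The resulting list has the required form.

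To pass from $J$ to $2J$, apply the case $J=2$ to $\mathcal W$. The random variable is now the whole tuple $(z_1,z_2,\dots)$, and the joined entries are active.
\end{proof}

\subsection{Removing the random coefficients}

\begin{lemma}[Random coefficients fill an interval]\label{lem:fill}
Let $\nu$ be $(\sigma,M)$-admissible, let $J\ge2/\sigma$, and let $z_1,\dots,z_J$ be independent with law $\nu^\circ$. Fix an integer $z'$ with $|z'|\le2N$, and put $v_j:=z_j-z'$. Suppose that $0<\gamma<1$ and that the integers $K,L$ satisfy
\[
 \max\big(3M2^M\gamma^{-2M},\,(4M)^J\gamma^{-1}\big)\le K\le N\le L.
\]
The measure $\pi:=(v_1\cdot[L])*\dots*(v_J\cdot[L])$ is supported on $[-4JNL,4JNL]$, and with probability at least $1-2\gamma$ it satisfies $\max_x\pi(x)\le5^JK^2/(NL)$.
\end{lemma}

\begin{proof}
The support claim follows from $|v_j|\le4N$. If $I$ is an interval of length $2N/K$, then sums of $M$ elements of $I$ take at most $3MN/K$ values. By Cauchy--Schwarz and \eqref{eq:adm},
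\[
 \nu(I)^{2M}\le\frac{3MN}K\sum_y\nu^{*M}(y)^2\le\frac{3M2^M}K\le\gamma^{2M}.
\]
Hence $|v_1|<N/K$ has probability at most $\gamma$. For $q\le4N$, each $v_j$ is divisible by $q$ with probability at most $4Mq^{-\sigma}$. So the probability that $v_1\ne0$ and $\gcd(v_1,\dots,v_J)>K$ is at most $(4M)^J\sum_{q>K}q^{-2}\le\gamma$.

Suppose that neither event occurs, and let $x_1,\dots,x_J\sim[L]$ be independent. The equation $\sum_jv_jx_j=x$ determines $x_1$ from the other variables, and it requires $\sum_{j\ge2}v_jx_j\equiv x\pmod{v_1}$. Since $|v_1|\le4L$, the law of each $x_j$ modulo $v_1$ is at most $5$ times the uniform law. Therefore
\[
 \pi(x)\le\frac1L\cdot5^{J-1}\,\frac{\gcd(v_1,\dots,v_J)}{|v_1|}\le\frac{5^JK^2}{NL}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
We treat $f_1$, for any $R\ge rd+\ell$ with $r,\ell$ as in Lemma~\ref{lem:pet}. The other functions follow by relabelling and taking the largest $R$. A common $s$ may then be chosen by \eqref{eq:add}.

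Call a quantity \emph{large} if it is at least $\delta^{M^{C'}}$ for some $C'=C'(P,\sigma)$. Since $\delta\le1/2$ and $M\ge2$, largeness is preserved by products, by factors $2^{-O(M)}$, and by raising to a power $O(M)$. We shall perform $O_{P,\sigma}(1)$ such operations. In Steps 1--3 we assume that
\begin{equation}\label{eq:unweighted}
 \Big|\E_{n\sim\nu}\E_x\prod_if_i(x+P_i(n))\Big|\quad\text{is large}.
\end{equation}

\medskip\noindent\textbf{Step 1: Replacing the sparse directions by intervals.}
Group the $R$ independent summands of $n$ as in Lemma~\ref{lem:pet}. Each $W_j$ is a sum of $d$ of them, each $y_i$ is one of them, and $n_0$ is the sum of the rest. Apply that lemma, and add the direction $[H]$ using \eqref{eq:add}. This extra direction will always be passive, and it keeps all lists nonempty. Lemma~\ref{lem:change}(ii), applied to each of the other directions, and Jensen's inequality show that
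\begin{equation}\label{eq:step1}
 \E_\hh\,\B\big(f_1;F_1(\hh)\cdot[N],\dots,F_\ell(\hh)\cdot[N],[H]\big)\quad\text{is large}.
\end{equation}

\medskip\noindent\textbf{Step 2: Reduction to products of differences.}
We have $h_j=z_{j,1}+\dots+z_{j,d}$, where the variables $z_{j,i}$ are independent and each is the difference of two independent samples from an admissible measure. Suppose that $\prod_jh_j^{e_j}$ is a monomial of top degree in $F_i$. As a polynomial in the $z$'s, $F_i$ then contains the squarefree monomial $\prod_jz_{j,1}\cdots z_{j,e_j}$ with a nonzero coefficient $c_i$. Let $S_i$ be the set of variables in this monomial, so that $|S_i|=\deg F_i$.

Process the variables $z_{j,i}$ one after another. When processing $z$, declare a direction active if it descends from some $F_i$ with $z\in S_i$. Condition on all the other variables, and apply Proposition~\ref{prop:join} with $J=2$. An active direction $F(z)\cdot[N]$ gives rise to directions $(F(z_\alpha)\cdot[N])*(F(z_{\alpha'})\cdot[N])$ with $\alpha\ne\alpha'$. Lemma~\ref{lem:change}(iii) replaces each of these by $(F(z_\alpha)-F(z_{\alpha'}))\cdot[N]$. In a passive direction, $z$ is just replaced by one of its copies. The average remains large.

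At the end, each descendant of $F_i$ has been differenced once in every variable of $S_i$. This annihilates every monomial not divisible by $\prod_{z\in S_i}z$. As $|S_i|=\deg F_i$, only that monomial survives. So, apart from copies of $[H]$, every direction has the form
\begin{equation}\label{eq:form}
 \Big(c_i\prod_{j=1}^{u}(z_j-z_j')\Big)\cdot[N^e],\qquad e\ge1,\quad u+e\ge d_0,
\end{equation}
where $z_1,z_1',\dots,z_u,z_u'$ are distinct members of a family of independent variables. At present $e=1$ and $u=\deg F_i$.

\medskip\noindent\textbf{Step 3: Absorbing the differences.}
Fix a power of two $J\ge2/\sigma$. Process, one after another, the variables present at the end of Step 2. When processing $z$, declare a direction \eqref{eq:form} active if $z$ is the first entry of one of its factors. Such a direction equals $a(z-z')\cdot[N^e]$, where $a$ and $z'$ do not involve $z$. Proposition~\ref{prop:join} replaces it by directions $a\cdot\pi$, with $\pi$ as in Lemma~\ref{lem:fill} and $L=N^e$.

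Let $\delta'$ be a large lower bound for the resulting average, and let $s'$ be the number of its directions. Use Lemma~\ref{lem:fill} with $\gamma=\delta'/(4s')$ and the least permitted $K$. Then $1/K$ is large, so $K\le N$ if $C$ is big enough. Outside an event of probability at most $\delta'/2$, all the measures $\pi$ satisfy the conclusion of that lemma. Since $\B\le1$, discarding this event loses at most $\delta'/2$. On its complement, Lemma~\ref{lem:change}(i), with $5^JK^2$ and $N^{e+1}$ in place of $K$ and $L$, replaces each $a\cdot\pi$ by $a\cdot[N^{e+1}]$. We then restore the discarded event by nonnegativity.

The average is still large, and the directions still have the form \eqref{eq:form}. Neither $z$ nor any of its new copies is now the first entry of a factor. Hence no factors remain when all the variables have been processed. Every direction is then $[H]$ or $c_i\cdot[N^e]$ with $e\ge d_0$. Lemma~\ref{lem:change}(i), with $a=1$ and $K=|c_i|$, replaces the latter by $[N^e]$, and part (iv) replaces this by $[H]$. Thus \eqref{eq:unweighted} implies that $\|f_1\|_{U^{s_0}_H}$ is large, for some $s_0=s_0(P,\sigma)$.

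\medskip\noindent\textbf{Step 4: Inserting the absolute values.}
As in \cite{MTW}, the hypothesis of the theorem and Cauchy--Schwarz give
\[
 \delta^2\le\E_{h\in\Z/Y\Z}\,\E_{n\sim\nu}\E_x\prod_i\partial_hf_i(x+P_i(n)).
\]
So \eqref{eq:unweighted} holds for the functions $\partial_hf_i$ for a proportion at least $\delta^2/2$ of all $h$. Consequently
\[
 \E_h\|\partial_hf_1\|_{U^{s_0}_H}^{2^{s_0}}=\B(f_1;[Y],[H],\dots,[H])
\]
is large. Only $\theta=0$ contributes to \eqref{eq:spec} for the direction $[Y]$, so replacing $[Y]$ by $[H]$ cannot decrease this quantity. The theorem follows with $s=s_0+1$.
\end{proof}

\section{Prime patterns with a sparse parameter}\label{sec:primes}

We may assume that $X$ is large. By \eqref{eq:range}, $\log X\asymp\log N$. Let $\nu$ be as in Theorem~\ref{thm:criterion}, with $R$ given by Theorem~\ref{thm:control}. On its support $P_i(n)\ll X$, and $\nu$ inherits the second bound in \eqref{eq:adm} from any one of its factors. Define $\widetilde T(n)$ like $T(n)$, with $\widetilde\Lambda_w$ in place of $\Lambda$.

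\subsection{Comparison with the model}

\begin{proposition}\label{prop:compare}
If $c=c(P,\sigma,\eps)>0$ is small enough, then
\[
 \E_{n\sim\nu}|T(n)-\widetilde T(n)|\ll X(\log X)^t\exp(-(\log X)^c).
\]
\end{proposition}

\begin{proof}
Let $Y$ be a sufficiently large constant multiple of $X$. The sums defining $T$ and $\widetilde T$ may then be taken over $m\in\Z/Y\Z$ without wraparound. By telescoping, $T(n)-\widetilde T(n)$ is a sum of $t$ terms
\[
 Y(C_1\log X)^t\,\E_x\prod_if_i(x+P_i(n)).
\]
In each term the $f_i$ are $1$-bounded, and one of them is $f(\pm x)$ with $f$ as in Lemma~\ref{lem:local}. Reflection preserves the $U^s_H$ norm.

Put $\delta:=\exp(-(\log X)^c)$, where $c(C+1)<c_1$. Then $\delta^{M^C}\ge\exp(-(\log X)^{c(C+1)})$. For large $X$ this exceeds both $1/N$ and the bound of Lemma~\ref{lem:local}. Also $H=\lceil X^{5/8+\eps}\rceil\le N^{d_0}$. Theorem~\ref{thm:control} therefore shows that $\E_n|\E_x\prod_if_i(x+P_i(n))|<\delta$ for each term.
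\end{proof}

\subsection{Evaluation of the main term}

The next computation follows the treatment of the model in \cite{MTW}. It uses only the second condition in \eqref{eq:adm}.

\begin{proposition}\label{prop:model}
For every $A>0$, one has $\E_{n\sim\nu}|\widetilde T(n)-\fS(n)V(n)|\ll X(\log X)^{-A}$.
\end{proposition}

\begin{proof}
The zeros of $\Delta$ have total mass $O(MN^{-\sigma})$ and are negligible. Fix $n$ with $\Delta(n)\ne0$, and write $P_i$ for $P_i(n)$. Let $I$ be an interval of at most $X$ integers, let $q\le w$, and let $v\in\Z$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, in dimension $t$ and with level $X^{1/2}$, gives
\begin{equation}\label{eq:sieve}
 \sum_{\substack{m\in I\\m\equiv v\ (q)}}\prod_i\Lambda_w(m+P_i)
 =\frac{|I|}q\prod_i\frac{q\,\mathbf 1_{(v+P_i,q)=1}}{\phi(q)}
 \prod_{\substack{p\le w\\p\nmid q}}\beta_p(n)+O\big(Xe^{-\sqrt{\log X}}\big).
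\end{equation}
(If $\rho_p(n)=p$ for some $p$, the sum and the main term both vanish.)

Expand $\widetilde T(n)$ according to the set $S\subset\{1,\dots,t\}$ of factors from which the character term is taken. For $S=\emptyset$, use \eqref{eq:sieve} with $q=1$ to get the main term $V(n)\prod_{p\le w}\beta_p(n)$. The integer $\Delta(n)$ has $O(\log X)$ prime factors, so \eqref{eq:beta} gives $\prod_{p>w}\beta_p(n)=1+O(w^{-1}\log X)$. This term is therefore $\fS(n)V(n)+O(Xw^{-1/2})$.

Now let $S\ne\emptyset$, and let $q$ be the conductor of $\chi$. The weight $\prod_{i\in S}|m+P_i|^{\tilde\beta-1}$ is at most $1$ and has total variation at most $t$ on the range of summation. By partial summation and \eqref{eq:sieve}, the contribution of $S$ is $O(X(\log X)^t|\Xi(n)|+Xw^{-1})$, where
\[
 \Xi(n):=\E_{v\bmod q}\prod_{i\in S}\chi(v+P_i)\prod_{i\notin S}\chi(v+P_i)^2 .
\]
The odd part $q'$ of $q$ is squarefree and at least $q/8$. The average $\Xi(n)$ factors by the Chinese remainder theorem. If $p\mid q'$ and $p\nmid\Delta(n)$, Weil's bound shows that the factor at $p$ has modulus at most $2tp^{-1/2}$. Every factor has modulus at most $1$, so
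\[
 \Xi(n)\ll\big(\gcd(q',\Delta(n))/q'\big)^{1/4}.
\]
For $u\mid q'$, the polynomial $\Delta$ has $q^{o(1)}$ zeros modulo $u$, and $q'$ has $q^{o(1)}$ divisors. By \eqref{eq:adm}, the probability that $\gcd(q',\Delta(n))>\sqrt{q'}$ is thus $O(Mq^{-\sigma/3})$. Hence $\E_n|\Xi(n)|\ll q^{-1/8}+Mq^{-\sigma/3}$. Finally, Siegel's theorem and $1-\tilde\beta\ll(\log X)^{-1/10}$ show that $q\gg_B(\log X)^B$ for every $B$.
\end{proof}

Propositions~\ref{prop:compare} and~\ref{prop:model} prove Theorem~\ref{thm:criterion}. The implied constant is ineffective because of Siegel's theorem. When there is no exceptional zero, the proof saves a factor $\exp(-(\log X)^{c'})$ for some $c'>0$.

\subsection{Averaging the singular series}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
By Theorem~\ref{thm:digits}, which is proved in Section~\ref{sec:adm}, it is enough to average $\fS(n)V(n)$ over $\C_k$. In this proof $q$ is squarefree, and $\gamma_q(n):=\prod_{p\mid q}(\beta_p(n)-1)$. Thus $\fS(n)=\sum_q\gamma_q(n)$ when $\Delta(n)\ne0$, and $\gamma_q(n)\ll1$ for all $n$.

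\medskip\noindent\textbf{Truncation.}
Put $\alpha:=1/\log\log X$ and $Z:=\exp((A+1)(\log\log X)^2)$. If $\Delta(n)\ne0$, then splitting the primes at $\log X$ gives $\sum_{p\mid\Delta(n)}p^{\alpha-1}\ll\log\log\log X$. By \eqref{eq:beta},
\[
 \sum_{q>Z}|\gamma_q(n)|\le Z^{-\alpha}\prod_p\big(1+p^\alpha|\gamma_p(n)|\big)\ll(\log X)^{-A}.
\]
The zeros of $\Delta$ are negligible, since $|\C_k|\ge2^k$. We may therefore replace $\fS(n)$ by $\sum_{q\le Z}\gamma_q(n)$.

Let $n^*$ be obtained from $n$ by setting the digits in positions $j<k/2$ to zero. Then $V(n)=V(n^*)+O(XN^{-1/2})$. It therefore suffices to show that the truncated series has average $\overline\fS_k+O((\log X)^{-A})$ when $n^*$ is fixed.

\medskip\noindent\textbf{Equidistribution.}
Fix also the last digit $a$ of $n$. Write $q=q_1q_2$ with $q_1\mid bg$ and $(q_2,bg)=1$. We have $n\equiv au_k\pmod{q_1}$, because $u_k\equiv1\pmod b$ and all digits in $\D$ are congruent modulo $g$.

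Let $\theta=v/q_2\notin\Z$. Since $g$ is an integer combination of digit differences, \eqref{eq:digit} gives
\[
 |\E\,e(n\theta)|\le\exp\Big(-\kappa\sum_{1\le j<k/2}\|gb^j\theta\|^2\Big)
\]
for some $\kappa=\kappa(b)>0$. Each $\|gb^j\theta\|$ is at least $1/q_2$, and it is multiplied by $b$ at the next index whenever it is less than $1/(2b)$. So it is at least $1/(2b)$ once in every $O(\log Z)$ consecutive indices. Hence $\E\,e(n\theta)\ll\exp(-\kappa'k/\log Z)$ for some $\kappa'>0$; compare \cite[Appendix A]{HRY}. Fourier expansion modulo $q_2$ now gives
\[
 \E\,\gamma_q(n)=\gamma_{q_1}(au_k)\prod_{p\mid q_2}(\beta_p-1)+O\big(Z\exp(-\kappa'k/\log Z)\big).
\]
Sum over $q\le Z$ and average over $a$. By \eqref{eq:beta}, completing the sum over $q$ costs $O(Z^{-1/2})$, and the completed sum is $\overline\fS_k$.

\medskip\noindent\textbf{Positivity.}
Suppose that $n\in\C_k$ is unobstructed and has last digit $a$. Then $\beta_p(au_k)=\beta_p(n)>0$ for $p\mid bg$, and $\beta_p\ge\beta_p(n)/p>0$ for all $p$. Hence $\overline\fS_k>0$. Conversely, suppose that $\overline\fS_k>0$. Choose a digit $a$ with $\prod_{p\mid bg}\beta_p(au_k)>0$. For each $p\le t$ not dividing $bg$, choose a class modulo $p$ on which $\beta_p(\cdot)>0$. For large $k$, the equidistribution above supplies $n\in\C_k$ with this last digit and in these classes. Primes $p>t$ never obstruct, so $n$ is unobstructed.
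\end{proof}

\section{Unweighted prime configurations}\label{sec:genuine}

\begin{corollary}\label{cor:genuine}
Let $\cS$ and $N$ be as in Theorem~\ref{thm:digits}, and let $A>0$. In \textup{(i)} and \textup{(ii)}, assume that $d_0>5d/8$ and put $X:=KN^d$, where $K=K(P)$ is a sufficiently large integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all but $O(|\cS|(\log N)^{-A})$ unobstructed $n\in\cS$, there are $\gg X(\log X)^{-t}$ integers $m$ such that the numbers $m+P_i(n)$ are distinct primes less than $X$.
\item If $0\in\D$ and $P_i(0)=0$ for all $i$, then for large $k$ there are $\gg|\C_k|X(\log X)^{-t}$ such pairs $(m,n)$ with $n\in\C_k$.
\item Let $F\in\Z[n]$ be non-constant with positive leading coefficient. For all but $O(|\cS|(\log N)^{-A})$ of the $n\in\cS$ with $F(n)$ even, $F(n)$ is a sum of two primes.
\end{enumerate}
\end{corollary}

\begin{proof}
Proper prime powers contribute $O(X^{1/2}(\log X)^t)$ to each $T(n)$, and every configuration has weight at most $(\log X)^t$. If $n$ is unobstructed and $\Delta(n)\ne0$, then $\fS(n)\gg_t1$, because $\rho_p(n)\le\min(t,p-1)$.

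For (i) and (ii), take all signs positive. Then \eqref{eq:range} holds for small $\eps$ and large $N$, and $V(n)\ge X/2$. Part (i) follows from Theorem~\ref{thm:digits} and Markov's inequality. In (ii), the integer $0\in\C_k$ is unobstructed, so Theorem~\ref{thm:total} applies with $\overline\fS_k\gg1$. The zeros of $\Delta$ contribute only $O(X(\log X)^t)$.

For (iii), take $P=(0,-F)$, $(\eta_1,\eta_2)=(1,-1)$ and $X=KN^d$ with $K$ large. Then $T(n)$ counts representations of $F(n)$, and $V(n)=F(n)-1$ when $F(n)\ge1$. If $n\le N(\log N)^{-B}$, then $\gg_bB\log\log N$ of its leading digits vanish, or that many of the largest generators are omitted. For large $B$, this excludes $O(|\cS|(\log N)^{-A})$ values of $n$. The remaining $n$ have $V(n)\gg X(\log N)^{-Bd}$. Apply Theorem~\ref{thm:digits} with $A+Bd$ in place of $A$, and then Markov's inequality.
\end{proof}

\section{Admissibility of digital measures}\label{sec:adm}

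One Fourier bound covers all three families in Theorem~\ref{thm:digits}. The first half of its proof is the Erd\H os--Kahane argument from the theory of Bernoulli convolutions; see \cite{PSS}.

\begin{proposition}[A lacunary condition for admissibility]\label{prop:lac}
Let $B\ge3$ and $0<\kappa\le1$. Let $g_1\le\dots\le g_m$ be positive integers with $g_1\le B$, $g_{j+1}\le Bg_j$ and $g_m\ge N/B$. Suppose that a measure $\nu$ on $[-N,N]$ satisfies
\begin{equation}\label{eq:lac}
 |\widehat\nu(\theta)|\le\exp\Big(-\kappa\sum_{j=1}^m\|g_j\theta\|^2\Big)\qquad(\theta\in\mathbb R).
\end{equation}
Then, for large $N$, it is $(\sigma,M)$-admissible for every integer $M\ge C\log\log N$. Here $\sigma$ and $C$ depend only on $B$ and $\kappa$.
\end{proposition}

\begin{proof}
Pass greedily to a subsequence and replace $B$ by $3B$. We may then assume in addition that $g_{j+1}\ge3g_j$ and $g_m\le N$. In particular $m\ll\log N$.

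\medskip\noindent\textbf{The moment.}
For $\theta\in[0,1)$, let $n_j$ be an integer nearest to $g_j\theta$, and let $S(\theta):=\{j:\|g_j\theta\|>1/(4B)\}$. There are at most $B+1$ possibilities for $n_1$, and
\[
 |n_{j+1}-n_jg_{j+1}/g_j|\le\|g_{j+1}\theta\|+B\|g_j\theta\|.
\]
Given $n_j$, there are thus at most $B+2$ possibilities for $n_{j+1}$, and at most one if $j,j+1\notin S(\theta)$. The value of $n_m$ confines $\theta$ to an interval of length $1/g_m\le B/N$. So the set of $\theta$ with $S(\theta)=S$ has measure at most $B(B+1)(B+2)^{2|S|}/N$. Summing over $S$ gives
\[
 \int_0^1|\widehat\nu|^{2M}\le\frac{B(B+1)}N\Big(1+(B+2)^2e^{-\kappa M/(8B^2)}\Big)^m.
\]
For $M\ge C\log\log N$ the last factor is at most $2$, which proves the first bound in \eqref{eq:adm}.

\medskip\noindent\textbf{Residue classes.}
With $\kappa':=\kappa/40$ we have $\exp(-\kappa\|x\|^2)\le1-\kappa'+\kappa'\cos2\pi x$. Let $m'$ be the number of $j$ with $g_j\le\min(q,N)/2$, so that $m'\ge\log\min(q,N)/\log B-2$. A nontrivial combination of $g_1,\dots,g_{m'}$ with coefficients in $\{0,\pm1\}$ is nonzero and has absolute value less than $q$. By orthogonality,
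\[
 \nu(a+q\Z)\le\E_{v\bmod q}|\widehat\nu(v/q)|
 \le\E_{v\bmod q}\prod_{j\le m'}\Big(1-\kappa'+\kappa'\cos\frac{2\pi g_jv}q\Big)=(1-\kappa')^{m'}.
\]
This gives the second bound, with $\sigma=\kappa'/\log B$.
\end{proof}

To prove Theorem~\ref{thm:digits}, let $R$ be as in Theorem~\ref{thm:criterion} and let $k$ be large. A uniform element of $\cS$ is a sum of independent contributions, one from each free digit or generator. Grouping their indices modulo $R$ writes its law as $\nu_1*\dots*\nu_R$, with each $\nu_i$ supported on $[0,N]$. We check \eqref{eq:lac} for each $\nu_i$, with $B$ and $\kappa$ depending only on $b$ and $R$.

\subsection{Restricted digits}

Every nonzero digit difference divides $b!$. Hence \eqref{eq:digit} gives \eqref{eq:lac} with the integers $b!\,b^j$, where $0<j<k-1$ and $j\equiv i\pmod R$.

\subsection{Palindromes}

Here \eqref{eq:digit} gives $|\widehat\nu_i(\theta)|\le\exp(-\kappa\sum_j\|G_j\theta\|^2)$, where $G_j:=b!\,(b^j+b^{k-1-j})$ and the sum is over $0<j<(k-1)/2$ with $j\equiv i\pmod R$. For consecutive indices $j,j+R$ in this range,
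\[
 b^RG_{j+R}-G_j=b!\,(b^{2R}-1)b^j,\qquad
 b^RG_j-G_{j+R}=b!\,(b^{2R}-1)b^{k-1-j-R}.
\]
Let $g_1,g_2,\dots$ be the integers on the right-hand sides, in increasing order. Their exponents run from $O(R)$ to $k-O(R)$ with gaps $O(R)$. The identities show that $\sum_l\|g_l\theta\|^2\ll_{b,R}\sum_j\|G_j\theta\|^2$, so \eqref{eq:lac} holds.

\subsection{Subset sums}

Since $g_{j+1}\ge2g_j$, the subset sums are distinct and at most $N$. We have $|\widehat\nu_i(\theta)|=\prod_{j\equiv i\ (R)}|\cos\pi g_j\theta|$, which gives \eqref{eq:lac} with these $g_j$ and $B=2b^R$.

In all three cases, Proposition~\ref{prop:lac} allows $M\asymp\log\log N$. This is at most $(\log N)^c$ for large $N$, so Theorem~\ref{thm:digits} follows from Theorem~\ref{thm:criterion}. \qed

\begin{remark}[An example without digits]
If the first bound in \eqref{eq:adm} holds with a fixed $M\ge3$, then the second follows with $\sigma=1/(2M)$. Indeed,
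\[
 \nu(a+q\Z)^{2M}\le(\nu^{*M})^\circ(q\Z)\le\frac{5M2^M}{\min(q,N)}.
\]
For the uniform measure on the $\ell$th powers up to $N$, the first bound holds with some fixed $M=M(\ell)$, by the classical mean value estimate in Waring's problem \cite[Chapter 2]{Vau}. Theorem~\ref{thm:criterion} therefore applies to $n=y_1^\ell+\dots+y_R^\ell$. Here $R$ does not depend on $\ell$, although $n$ takes at most $N^{R/\ell}$ values.
\end{remark}

\appendix

\section{The concatenation inequality}\label{app:join}

\begin{proof}[Proof of Lemma~\ref{lem:join}]
We follow the method of \cite{Kuc,KKL}. Let $\delta:=\E_z\B(f;\pi(z),\V(z))$, which we may assume is positive. Write $\V(z)^\circ$ for the list obtained by applying $\circ$ to each entry. Given $z$, let $\hh$ have independent coordinates with laws $\V(z)^\circ$. Define $\kk$ from $z'$ in the same way. Put
\[
 g_{z,\hh}(x):=\E_{u\sim\pi(z)^\circ}\overline{\partial_\hh f(x+u)},\qquad
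 \partial^*_\hh f(x):=\prod_{\omega\ne0}\mathsf c^{|\omega|}f(x+\omega\cdot\hh).
\]
Then $\delta=\E_xf(x)\,\E_{z,\hh}\partial^*_\hh f(x)g_{z,\hh}(x)$, and Cauchy--Schwarz in $x$ gives
\[
 \delta^2\le\E_{z,z'}\E_{\hh,\kk}\E_x\,
 \partial^*_\hh f(x)\,\overline{\partial^*_\kk f(x)}\;g_{z,\hh}(x)\,\overline{g_{z',\kk}(x)}.
\]
Replace $x$ by $x-\Sigma(\hh,\kk)$, where $\Sigma(\hh,\kk)$ is the sum of all $2r$ coordinates. Each factor of $\partial^*_\hh f$ and of $\partial^*_\kk f$ then omits at least one of these coordinates. By \eqref{eq:cs} and Jensen's inequality,
\begin{equation}\label{eq:GG}
 \delta_1:=\delta^{2^{2r+1}}\le\E_{z,z'}\E_{\hh^0,\hh^1,\kk^0,\kk^1}\E_xG(x)\overline{G'(x)},
\end{equation}
where
\[
 G(x):=\prod_{\omega,\omega'\in\{0,1\}^r}\mathsf c^{|\omega|+|\omega'|}
 g_{z,\hh^\omega}\big(x-\Sigma(\hh^\omega,\kk^{\omega'})\big),
 \qquad \hh^\omega:=(h_j^{\omega_j})_{j\le r}.
\]
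The function $G'$ is the same product with $g_{z',\kk^{\omega'}}$ in place of $g_{z,\hh^\omega}$.

Let $\gamma:=\delta_1/(8J4^r)$. Obtain $\pi_\gamma(z)$ from $\pi(z)$ by replacing its length $L$ with $\lceil\gamma L\rceil$. Translation by a point $v$ in the support of $\pi_\gamma(z)$ changes $\pi(z)$, and hence $\pi(z)^\circ$, by at most $2J\gamma$ in $\ell^1$. Therefore
\[
 |G(x+v)-G(x)|\le2J4^r\gamma=\delta_1/4.
\]
The same holds for $G'$ and points $v'$ in the support of $\pi_\gamma(z')$.

In \eqref{eq:GG}, translate $x$ by $v'$. Then replace $G(x+v')\overline{G'(x+v')}$ by $G(x+v+v')\overline{G'(x)}$, at a cost of at most $\delta_1/2$. Average over $v$ and $v'$, and apply Cauchy--Schwarz. With $\pi':=\pi_\gamma(z)*\pi_\gamma(z')$, we obtain
\[
 \delta_1^2/4\le\E_{z,z'}\E_{\hh^0,\hh^1,\kk^0,\kk^1}\E_{y^0,y^1\sim\pi'}\E_x\,G(x+y^0)\overline{G(x+y^1)}.
\]
Fix $z,z',x$ and all variables with superscript $1$. The only factor on the right that involves all $2r+1$ coordinates of $(\hh^0,\kk^0,y^0)$ is $g_{z,\hh^0}(x+y^0-\Sigma(\hh^0,\kk^0))$. Expand this factor by its definition and fix $u$. The only factor that still involves every coordinate is $\overline{f(x+u+y^0-\Sigma(\hh^0,\kk^0))}$. A second use of \eqref{eq:cs} and Jensen's inequality yields
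\[
 (\delta_1^2/4)^{2^{2r+1}}\le\E_{z,z'}\B\big(f;\pi',\V(z)^\circ,\V(z')^\circ\big).
\]
Since $|\widehat{\nu^\circ}|\le|\widehat\nu|$, formula \eqref{eq:spec} lets us drop the superscripts $\circ$. Finally, $\pi'\le\gamma^{-2J}\,\pi(z)*\pi(z')$ pointwise, and \eqref{eq:dom} completes the proof.
\end{proof}

\end{document}
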